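\documentclass{article}
\usepackage{cite}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][Proof]{\par\noindent\emph{#1. }}{\hfill$\Box$\par\medskip}

\newcommand{\Move}{\mathsf{Move}}
\newcommand{\Close}{\mathsf{Close}}
\newcommand{\band}{\mathbin{\&}}

\title{A Simpler Algorithm for Word-Parallel Regular Expression Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regular expression matching asks whether a string $Q$ of length $n$ belongs to the language of a regular expression $R$ of length $m$. We give a short proof of Bille's theorem from 2006 that, on a RAM with $w$-bit words, $O(m)$ space suffices to answer this question in time
\begin{equation*}
\begin{cases}
O(n\frac{m\log w}{w}+m\log w) & \text{for $m>w$,}\\
O(n\log m+m\log m) & \text{for $\sqrt w<m\le w$,}\\
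O(\min(n+m^2,\ n\log m+m\log m)) & \text{for $m\le\sqrt w$.}
\end{cases}
\end{equation*}
We write an $\epsilon$-closure as a union of independent rules of the form ``if some state of $A$ is active, activate all of $B$'', and evaluate many rules with one subtraction. The only property of the automaton's $\epsilon$-transitions that we use is that they follow the edges of the parse tree.
\end{abstract}

\section{Introduction}
Text search tools and lexical analyzers rely on solving \textsc{Regular Expression Matching}: the input is a regular expression $R$ of length $m$ and a string $Q$ of length $n$, and the task is to decide whether $Q$ is in the language of $R$.

Thompson~\cite{Thompson} solved the problem in $O(nm)$ time and $O(m)$ space by simulating a non-deterministic finite automaton (NFA). Myers~\cite{Myers} saved a logarithmic factor with lookup tables, and the tabulation approach was developed further in~\cite{BFC,BT09,BG26}. Bille~\cite{Bille} replaced the tables by arithmetic on words, and Bille and Thorup~\cite{BT10} extended this approach to expressions made of long strings. Bille's model, which is also ours, is the unit-cost RAM with word length $w\ge\log n$ and with addition, subtraction, multiplication, shifts, and bitwise Boolean operations. A word holds a character or a pointer, and space is measured in words, excluding the read-only input. We give a new proof of his main result.

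\begin{theorem}[Bille~\cite{Bille}]\label{thm:main}
There is a deterministic $O(m)$-space algorithm for \textsc{Regular Expression Matching} whose running time is
\begin{equation*}
\begin{cases}
O(n\frac{m\log w}{w}+m\log w) & \text{for $m>w$,}\\
O(n\log m+m\log m) & \text{for $\sqrt w<m\le w$,}\\
O(\min(n+m^2,\ n\log m+m\log m)) & \text{for $m\le\sqrt w$.}
\end{cases}
\end{equation*}
\end{theorem}

A recent account~\cite{BG26} still lists $nm\log w/w$ as the best general leading term obtained by word-level parallelism. We know of no proof simpler than the original, which also appears in~\cite{Thesis}. We keep its outline: cut the automaton into word-sized pieces, and handle each piece using separators and bit operations. The simplification comes from three changes.
\begin{itemize}
\item The original proof nests automata that share states and contain pseudo-transitions. It makes two recursive passes over them in topological order, justified by a lemma of Myers on back transitions. We use disjoint pieces and a worklist.
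\item Inside a piece, the original proof computes the closure recursively, each level feeding the next, and verifies this by induction. We use a single identity, Eq.~\eqref{eq:hubs}, whose terms are independent of each other.
\item The original proof pads its separator tree to a complete binary tree to align the bits, and uses separate instruction sequences for small and for word-sized automata. We use one formula, Eq.~\eqref{eq:fire}, in both cases. It requires no alignment.
\end{itemize}
The last change also avoids a gap. In~\cite[Sec.~5.3]{Bille} a separator tree of depth $d\le\log_{3/2}m+O(1)$ is laid out in $3\cdot2^d$ bits, and this number is taken to be $O(m)$. The depth bound gives only $O(m^{\log_{3/2}2})=O(m^{1.71})$. Our layout has exactly one bit per state.

The individual tools are known. Guard bits, and copying and gathering bits by multiplication, are used in~\cite{Bille}. Kaneta, Minato, and Arimura~\cite{KMA} simulate $\epsilon$-transitions by carries across intervals of unequal lengths, in time that grows with the depth of the expression. Our rules are 2-hop reachability labels~\cite{CHKZ} obtained from separators. Related decompositions underlie the common follow sets of Hromkovi\v{c}, Seibert, and Wilke~\cite{HSW} and the word-packed reachability structure of Chatterjee, Ibsen-Jensen, and Pavlogiannis~\cite{CIP}. Our contribution is the way these tools are combined. Apart from the textbook facts in Sec.~\ref{sec:regex}, the only result we use without proof is a standard dictionary for looking up characters, and only for the $O(n+m^2)$ bound.

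Sec.~\ref{sec:regex} fixes the automaton, and Sec.~\ref{sec:reduce} reduces its closure to closures of clusters. Sec.~\ref{sec:small} gives the subtraction formula and applies it to clusters of size $O(\sqrt w)$. Sec.~\ref{sec:word} applies it to clusters of size $O(w)$ and proves Theorem~\ref{thm:main}. Sec.~\ref{sec:remarks} contains some final remarks.

\section{Regular Expressions and Their Automata}\label{sec:regex}
Regular expressions are built from characters by concatenation, union, and star. The parse tree $T$ of $R$ has $O(m)$ nodes, each with at most two children, and can be built in $O(m)$ time. Every node $v$ of $T$ \emph{owns} three states $\theta_v$, $\phi_v$, and $\mu_v$. A leaf $v$ labeled $\alpha$ has an $\alpha$-transition $\theta_v\to\phi_v$. An internal node $v$, with children $a$ and $b$ or with a single child $a$, contributes the following $\epsilon$-transitions:
\begin{equation*}
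\begin{array}{lllll}
v=a\cdot b: & \theta_v\to\theta_a, & \phi_a\to\mu_v, & \mu_v\to\theta_b, & \phi_b\to\phi_v;\\
v=a|b: & \theta_v\to\theta_a, & \phi_a\to\phi_v, & \theta_v\to\theta_b, & \phi_b\to\phi_v;\\
v=a^*: & \theta_v\to\theta_a, & \phi_a\to\phi_v, & \theta_v\to\phi_v, & \phi_a\to\theta_a.
\end{array}
\end{equation*}
The start and accepting states $\theta$ and $\phi$ are $\theta_v$ and $\phi_v$ for the root $v$. This is Thompson's NFA for $R$~\cite{Thompson}, except that $\mu_v$ subdivides the transition $\phi_a\to\theta_b$ of a concatenation and is isolated at other nodes. The subdivision gives us the following property.
\begin{quote}
\textbf{Locality.} Each transition joins states whose owners are equal or adjacent in $T$. Each edge of $T$ is crossed by two transitions, both labeled $\epsilon$.
\end{quote}

For a set $S$ of states, $\Move(S,\alpha)$ consists of the heads of the $\alpha$-transitions with tail in $S$, and $\Close(S)$ consists of the ends of the $\epsilon$-paths, possibly of length zero, that start in $S$. Thompson's simulation computes
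\begin{equation}\label{eq:simulation}
S_0=\Close(\{\theta\}),\qquad S_i=\Close(\Move(S_{i-1},Q[i]))\quad(1\le i\le n),
\end{equation}
and $Q$ matches $R$ exactly when $\phi\in S_n$.

A \emph{cluster} $C$ is a connected set of nodes of $T$, and $V(C)$ is the set of states they own. For $S\subseteq V(C)$ we define $\Close_C(S)$ like $\Close(S)$, allowing only paths inside $V(C)$. Given an order $v_0,v_1,\ldots$ of the nodes of $C$, we identify the states $\theta_{v_i},\phi_{v_i},\mu_{v_i}$ with the \emph{positions} $3i,3i+1,3i+2$. A set $S$ of positions is stored as the integer $\sum_{j\in S}2^j$. We write $\band$, $\ll$, and $\gg$ for bitwise and, left shift, and right shift. Integers of $O(w)$ bits fill $O(1)$ words, so each machine operation on them takes constant time. In asymptotic bounds, $\log x$ means $\max(1,\log_2x)$.

\section{From the Whole Automaton to Clusters}\label{sec:reduce}
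We first show that it suffices to compute closures in clusters of size $O(w)$.

\subsection{Cutting the Parse Tree}
We use a tree partition in the style of Frederickson~\cite{Frederickson}, as do Bille and Thorup~\cite{BT09}.

\begin{lemma}\label{lem:partition}
In $O(m)$ time we can partition $T$ into $O(1+m/w)$ clusters, each having fewer than $2w$ nodes and at most three tree edges to other clusters.
\end{lemma}
\begin{proof}
Visit the nodes bottom-up. At $v$, merge $v$ with the unsealed clusters of its children. \emph{Seal} the resulting cluster if it has at least $w$ nodes, if it has two edges down to sealed clusters, or if $v$ is the root. With two counters per node this takes $O(m)$ time.

Each child of $v$, whether its cluster is sealed or not, contributes fewer than $w$ nodes and at most one edge down to a sealed cluster. So the sealed clusters have fewer than $2w$ nodes and form a tree in which each has at most two children. Every non-root cluster has at least $w$ nodes or has two children. There are $O(m/w)$ clusters of the first kind, and they include all non-root leaves of this tree. There are fewer clusters with two children than there are leaves.
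\end{proof}

\subsection{Combining the Clusters}
Fix this partition, and store a state-set $S$ as the bitstrings $S_C=S\cap V(C)$. We replace $S$ by $\Close(S)$ using the usual worklist iteration of data-flow analysis~\cite{Kildall}. Start with all clusters on a list, and repeat the following until the list is empty.
\begin{enumerate}
\item Remove a cluster $C$ from the list and set $S_C:=\Close_C(S_C)$.
\item For each transition $p\to q$ from $C$ to another cluster $D$: if $p\in S_C$ and $q\notin S_D$, insert $q$ into $S_D$ and append $D$ to the list.
\end{enumerate}

\begin{lemma}\label{lem:worklist}
If each $\Close_C$ takes $O(\tau)$ time, where $\tau\ge1$, then this procedure computes $\Close(S)$ in $O((1+m/w)\tau)$ time.
\end{lemma}
\begin{proof}
Only states of $\Close(S)$ are inserted. After a cluster $C$ is processed, every $\epsilon$-transition with tail in $S_C$ has its head in the current set. This stays true until $S_C$ grows, which puts $C$ back on the list. Hence the final set is closed under $\epsilon$-transitions and equals $\Close(S)$.

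By locality, at most three transitions leave each cluster, so an iteration takes $O(\tau)$ time. Each such transition causes at most one append, since afterwards its head is in the set. So there are at most four times as many iterations as clusters.
\end{proof}

\section{Rules and Small Clusters}\label{sec:small}
A \emph{rule} is a pair $(A,B)$ of sets of positions. On input $S$ it \emph{yields} $B$ if $S\cap A\ne\emptyset$, and $\emptyset$ otherwise. A family of rules $(A_i,B_i)$ is \emph{$t$-spaced} if there are integers $x_i\ge0$ such that
\begin{equation*}
A_i\cup B_i\subseteq[x_i,x_i+t)\qquad\text{and}\qquad x_{i+1}-x_i>2t .
\end{equation*}
We store such a family as $t$ and the three masks $A=\bigcup_iA_i$, $B=\bigcup_iB_i$, and $G=\sum_i2^{x_i+2t}$.

\begin{lemma}\label{lem:fire}
On input $S$, the union of the yields of a $t$-spaced family is
\begin{equation}\label{eq:fire}
\bigl((G-(S\band A))\gg t\bigr)\band B .
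\end{equation}
\end{lemma}
\begin{proof}
Write $S\band A=\sum_i2^{x_i}y_i$ with $0\le y_i<2^t$, so that $y_i\ne0$ exactly when $S$ meets $A_i$. Then
\begin{equation*}
G-(S\band A)=\sum_i2^{x_i}(2^{2t}-y_i),
\end{equation*}
and the terms occupy the disjoint intervals $[x_i,x_i+2t]$. If $y_i=0$, bits $t,\ldots,2t-1$ of $2^{2t}-y_i$ are all $0$. Otherwise they are all $1$, because $2^{2t}-y_i=(2^t-1)2^t+(2^t-y_i)$. The shift moves these bits to $[x_i,x_i+t)$, where they select all of $B_i$ or none of it.
\end{proof}

Now let $C$ be a cluster with $s=O(\sqrt w)$ nodes in any order. We can afford a private copy of the input $S$ for every state. Put $t=3s$, $d=2t+1$, and $E=\sum_{j<t}2^{jd}$. The product $SE$ has a copy of $S$ starting at each position $id$ with $0\le i<t$. For each state $i$ define the rule
\begin{equation*}
A_i=\{id+j : i\in\Close_C(\{j\})\},\qquad B_i=\{id+i\}.
\end{equation*}
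This family is $t$-spaced with $x_i=id$. On input $SE$, Eq.~\eqref{eq:fire} returns $Y=\sum_{i\in\Close_C(S)}2^{id+i}$. Multiplying by $E$ again gives
\begin{equation*}
YE=\sum_{i\in\Close_C(S)}\ \sum_{j<t}2^{(i+j)d+i}.
\end{equation*}
Since $i<d$, the exponents are distinct and there are no carries. For each $i$ exactly one term has $i+j=t-1$, and therefore
\begin{equation*}
\Close_C(S)=\bigl((YE)\gg(t-1)d\bigr)\band(2^t-1).
\end{equation*}
All these integers have $O(s^2)=O(w)$ bits. One graph search from each state builds the masks. We have shown the following.

\begin{lemma}\label{lem:small}
A cluster $C$ with $s=O(\sqrt w)$ nodes can be preprocessed in $O(s^2)$ time and $O(s)$ space so that $\Close_C$ takes $O(1)$ time.
\end{lemma}

\section{Word-Sized Clusters}\label{sec:word}
Let $C$ be a cluster with $s=O(w)$ nodes. We express $\Close_C$ by one rule per state and sort the rules into $O(\log s)$ spaced families.

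\subsection{The Closure as a Union of Rules}
A \emph{centroid} of a tree is a node whose removal leaves components of at most half the size of the tree~\cite{Jordan}. One is found in linear time by walking down from the root as long as some child's subtree contains more than half of the nodes. Remove a centroid from $C$ and recurse on the components. We call $C$ and all components that arise \emph{parts}. Every node is the chosen centroid of exactly one part. Two distinct parts are either disjoint, or one is contained in the other and has at most half its size.

For a state $h$ owned by the centroid of a part $K$, define the rule
\begin{equation*}
A_h=\{p\in V(K) : h\in\Close_K(\{p\})\},\qquad B_h=\Close_K(\{h\}).
\end{equation*}

\begin{lemma}\label{lem:hubs}
For every $S\subseteq V(C)$,
\begin{equation}\label{eq:hubs}
\Close_C(S)=\bigcup_{h\,:\,S\cap A_h\ne\emptyset}B_h .
\end{equation}
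\end{lemma}
\begin{proof}
If $S$ meets $A_h$, then all of $B_h$ is reachable from $S$ through $h$. Conversely, take an $\epsilon$-path in $V(C)$ from $p\in S$ to $q$, and let $K$ be the smallest part such that $V(K)$ contains the path. By locality, the owners of the states on the path form a connected subset of $K$. This subset contains the centroid of $K$, since otherwise it would lie in a smaller part. So the path visits a state $h$ owned by that centroid, and we have $p\in A_h$ and $q\in B_h$.
\end{proof}

\subsection{Grouping the Rules}
Order the nodes of $C$ as the recursion meets them: first the centroid, then the components one after another, each ordered recursively. The states of a part $K$ then fill an interval of $3|K|$ positions, and this interval contains the three rules of $K$.

The \emph{scale} of $K$ is $\lceil\log_2|K|\rceil$. Fix a scale $k$ and put $t=3\cdot2^k$. Parts of scale $k$ have sizes in $(2^{k-1},2^k]$, so none contains another. Their intervals are therefore disjoint, and have lengths in $(t/2,t]$. If $x_1<x_2<\cdots$ are the left endpoints of these intervals, then $x_{i+1}-x_i>t/2$, and hence
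\begin{equation*}
x_{i+4}-x_i>2t .
\end{equation*}
Thus, fixing the residue of $i$ modulo $4$ and the type of $h$ ($\theta$, $\phi$, or $\mu$) selects a $t$-spaced family. This divides all the rules into at most $12(\lceil\log_2s\rceil+1)$ families. Since $t<6s$, the masks have at most $3s+2t=O(w)$ bits. By Lemmas~\ref{lem:fire} and~\ref{lem:hubs}, we obtain $\Close_C(S)$ by evaluating Eq.~\eqref{eq:fire} on $S$ once for each family, in any order, and taking the bitwise or of the results.

To build the masks, run the recursion once to fix the order of the nodes, and then run it again. The three rules of a part $K$ are found by six graph searches within $V(K)$, forward and backward, in $O(|K|)$ time. The parts of each scale are met from left to right, so a counter for each scale identifies the families, and we set the bits directly in their masks. Each node lies in $O(\log s)$ parts. This gives the following.

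\begin{lemma}\label{lem:word}
A cluster $C$ with $s=O(w)$ nodes can be preprocessed in $O(s\log s)$ time and $O(s)$ space so that $\Close_C$ takes $O(\log s)$ time.
\end{lemma}

\subsection{The Matching Algorithm}
It remains to implement $\Move$, which we do as in Shift-Or matching~\cite{BYG}. For a cluster $C$, let $D_{C,\alpha}$ be the set of states $\phi_v$ such that $v\in C$ is a leaf of $T$ labeled $\alpha$. Every character transition goes from some $\theta_v$ to the next position $\phi_v$ in the same cluster, so
\begin{equation*}
\Move(S,\alpha)\cap V(C)=(S_C\ll1)\band D_{C,\alpha}.
\end{equation*}
We keep the nonempty masks $D_{C,\alpha}$ in an array sorted by $\alpha$. For a cluster with $s=O(w)$ nodes, the array takes $O(s)$ space, is built in $O(s\log s)$ time, and is searched in $O(\log s)$ time.

\medskip
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\tau=\log\min(m,w)$. Partition $T$ by Lemma~\ref{lem:partition}, and build the structure of Lemma~\ref{lem:word} and the sorted array for each cluster. The clusters are disjoint and have $O(\min(m,w))$ nodes each, so this takes $O(m\tau)$ time and $O(m)$ space. Now run the simulation~\eqref{eq:simulation}, keeping only the current state-set. Each $\Move$ takes $O((1+m/w)\tau)$ time, and by Lemma~\ref{lem:worklist} so does each $\Close$. The total time is
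\begin{equation*}
O\bigl(n(1+m/w)\tau+m\tau\bigr).
\end{equation*}
This is $O(n\frac{m\log w}{w}+m\log w)$ for $m>w$, and $O(n\log m+m\log m)$ for $m\le w$.

For $m\le\sqrt w$ we may instead treat $T$ as a single cluster and use Lemma~\ref{lem:small}. As in~\cite{Bille}, we then store the character masks in the dictionary of Hagerup, Miltersen, and Pagh~\cite{HMP}. For $k$ one-word keys with $O(1)$ words of data each, this dictionary is built deterministically in $O(k\log k)$ time, uses $O(k)$ space, and answers lookups in $O(1)$ worst-case time.\footnote{It assumes access to a constant number of precomputed words that depend only on $w$.} Each step of the simulation now takes constant time, for a total of $O(n+m^2)$ time and $O(m)$ space. We run whichever of the two algorithms has the smaller bound.
\end{proof}

\section{Remarks and Open Problems}\label{sec:remarks}
As in~\cite{Bille}, multiplication is needed only for the $O(n+m^2)$ bound.

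The closure computation never refers to the meaning of the three operators. Up to constant factors, it applies to any directed graph whose vertices are assigned to the nodes of a binary tree, $O(1)$ to each node, so that every edge joins vertices with equal or adjacent owners.

We do not resolve Bille's question of whether the factor $\log w$ can be removed. In our algorithm it has two sources: the number of scales in Sec.~\ref{sec:word}, and the binary search for the character mask. Since the scales are independent, one may ask whether they can be evaluated together with fewer word operations.

\end{document}
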